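\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent {\LARGE\bf
Group classification of Kolmogorov and Fokker--Planck equations with time-dependent coefficients
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We carry out the group classification of (1+1)-dimensional Kolmogorov and Fokker--Planck equations
with arbitrary time-dependent coefficients up to the equivalence groups of these classes.
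Opanasenko and Popovych reduced this problem to listing inequivalent solutions of heat equations with potentials
and solved it for time-independent coefficients.
We give an explicit list for germs of equations at a marked point.
Its entries are defined by convergent series in free functions of one variable, and the only equivalences between them are scalings.
The list covers every point for analytic coefficients and an open dense set of points for smooth coefficients.
We also prove that neither the series nor the marked point can be dispensed with.
No complete list can be built from functions of one variable by finitely many quadratures
and integrations of ordinary or first-order partial differential equations,
and no list without marked points is both irredundant and measurable.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

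The Lie symmetries of linear second-order parabolic equations in two independent variables have been known since Lie's paper~\cite{Lie1881},
see also~\cite{Ovsiannikov1982}.
Each such equation is locally similar to a heat equation with potential,
\[
\mathcal P_C\colon\quad u_t=u_{xx}+C(t,x)u.
\]
If it has Lie symmetries besides those due to linearity, then near a generic point the potential reduces
to $C(x)$, to $\mu x^{-2}$ with $\mu\ne0$, or to zero.
The essential Lie invariance algebra, which complements the ideal of linear superposition of solutions,
has dimension two, four and six, respectively.

In the theory of diffusion processes, parabolic equations arise as members of the classes
\[
\bar{\mathcal K}\colon\ u_t=A(t,x)u_{xx}+B(t,x)u_x,\qquad
\bar{\mathcal F}\colon\ u_t=\big(A(t,x)u\big)_{xx}+\big(B(t,x)u\big)_x
\]
of Kolmogorov and Fokker--Planck equations, where $A\ne0$.
The constraint $A=\epsilon$ with fixed $\epsilon\in\{-1,1\}$ singles out the reduced subclasses~$\mathcal K^\epsilon$ and~$\mathcal F^\epsilon$.
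The reducibility of these equations to the heat equation and their classification up to all point transformations
were studied, e.g., in~\cite{Bluman1980,PKI2008,SpichakStognii1999}.
Among later results are the description of the point symmetry pseudogroup of the heat equation in~\cite{KovalPopovych2023}
and a probabilistic derivation of the symmetry classification of autonomous Kolmogorov equations in~\cite{Deho2026}.

The classification up to the equivalence groups is much finer.
These groups act by changes of time and of the state variable,
whereas a general point transformation between Kolmogorov equations also involves a Doob transform, which changes the law of the process.
The closest work to ours is that of Opanasenko and Popovych~\cite{OP2022}.
Using the mapping method, they showed that the inequivalent Lie-symmetry extensions in~$\mathcal K^{+1}$ have the drifts $B=2U_x/U$,
where $C$ runs through Lie's list and $U$ runs through a complete set of nonvanishing solutions of~$\mathcal P_C$
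that are inequivalent under the essential point symmetry group of~$\mathcal P_C$.
The other classes admit the same description \cite[Theorem~46]{OP2022}.
They did not construct such a set.
After examining a group foliation of~$\mathcal P_C$, they called the explicit listing a no-go problem \cite[Section~4.3]{OP2022}.
They obtained explicit lists for time-independent coefficients \cite[Theorems~51 and~55]{OP2022},
where each extension case contains at most three constants.

In the present paper we drop the assumption of time-independence and determine in what sense the problem is solvable.
We regard an equation as a germ at a marked point.
The part of the symmetry group of~$\mathcal P_C$ that fixes this point can then be spent, up to scalings, on normalizing a few Taylor coefficients of~$U$,
as in the method of moving frames~\cite{FelsOlver1999}.
Together with the classical expansion of solutions in their lateral Cauchy data, this leads to
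\emph{an explicit classification list whose parameters obey no differential constraints and are unique up to a scaling} (Theorem~\ref{thm:List}).
For smooth coefficients, the list covers an open dense set of points of each equation with a Lie-symmetry extension,
and it covers all points if the essential algebra has dimension four or six.
For analytic coefficients there are no exceptional points.
This requires two families of potentials that cannot be made time-independent near the marked point and thus do not occur in Lie's list.

One would like to have more, namely finite formulas instead of series and a single entry per equation instead of a single entry per germ.
We prove that both are impossible.
Theorem~\ref{thm:ClosedForm} characterizes the analytic entries that are equivalent to equations of closed form, in a broad sense of this term,
and each of Lie's three cases contains entries that are not.
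Theorem~\ref{thm:Vitali} exhibits elementary drifts among which the equivalence without marked points is a relation of Vitali type.
These two theorems turn the no-go assessment of~\cite{OP2022} into precise statements.

Section~\ref{sec:Germs} collects the transformational properties of the classes and describes the points at which Lie's reduction fails.
The list is constructed in Section~\ref{sec:List}, and the no-go theorems are proved in Section~\ref{sec:NoGo}.
In Section~\ref{sec:Conclusion} we indicate what remains open.

\section{Equivalence transformations and Lie symmetries of germs}\label{sec:Germs}

Unless otherwise stated, functions, equations and vector fields are smooth real germs at a marked point,
which is translated to the origin of the $(t,x)$-plane.
Two germs from a class~$\mathcal L$ are \emph{equivalent} if they are related by an element of its equivalence group~$G^\sim_{\mathcal L}$ that fixes the origin.
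A germ has a \emph{Lie-symmetry extension} if its essential Lie invariance algebra~$\mathfrak g^{\rm ess}$ is wider than $\langle u\p_u\rangle$.

\subsection{Equivalence groups}

The following facts are taken from \cite[Corollaries~24, 26, 31, 33 and Section~4.2]{OP2022}.
The group~$G^\sim_{\bar{\mathcal K}}$ acts on $(t,x,A,B)$ by
\begin{gather}\label{eq:EquivBarK}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad
\tilde A=\frac{X_x^2}{T_t}A,\quad \tilde B=\frac{X_xB-X_t+X_{xx}A}{T_t},\qquad T_tX_x\ne0.
\end{gather}
The action of~$G^\sim_{\bar{\mathcal F}}$ is obtained by changing the signs of~$A$ and~$\tilde A$.
The groups of the reduced classes act by those of these transformations that preserve the constraint $A=\epsilon$.
The Fokker--Planck equation with coefficients $(A,B)$ is adjoint to the Kolmogorov equation with coefficients $(-A,B)$,
and their essential algebras have the same projection to the $(t,x)$-plane.
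The choice $T_t=\sgn A$, $X_x=|A|^{-1/2}$ gauges $A$ to~$1$.

It therefore suffices to classify the equations $u_t=u_{xx}+Bu_x$ constituting~$\mathcal K^{+1}$.
A list for any of the other classes is obtained by replacing each listed drift~$B$ with the pair of coefficients
\begin{gather}\label{eq:OtherClasses}
\big(\epsilon,\ \epsilon\breve\epsilon B(\epsilon\breve\epsilon t,x)\big),
\end{gather}
where $\breve\epsilon=1$ for Kolmogorov equations and $\breve\epsilon=-1$ for Fokker--Planck equations.

Within~$\mathcal K^{+1}$, the transformations~\eqref{eq:EquivBarK} take the form
\begin{gather}\label{eq:EquivK}
\tilde t=T(t),\quad \tilde x=X^1(t)x+X^0(t),\quad X^1\tilde B=B-\alpha x-\beta,
\end{gather}
where $T_t=(X^1)^2$, $\alpha:=X^1_t/X^1$ and $\beta:=X^0_t/X^1$.
If the origin is fixed, the transformation is determined by the arbitrary functions $\alpha(t)$, $\beta(t)$ and the constant $c:=X^1(0)\ne0$.
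For $\alpha=\beta=0$ it is the \emph{scaling} $\tilde t=c^2t$, $\tilde x=cx$.

Any drift can be written as $B=2U_x/U$ with a positive function~$U$, which is unique up to a factor depending on~$t$.
Put $C:=(U_t-U_{xx})/U$.
Then $U$ solves~$\mathcal P_C$, and the division of~$u$ by~$U$ maps~$\mathcal P_C$ to the Kolmogorov equation with drift~$B$.
Two drifts are related by~\eqref{eq:EquivK} if and only if
\begin{gather}\label{eq:TransU}
\tilde U(\tilde t,\tilde x)=V(t)\exp\left(-\tfrac14\alpha x^2-\tfrac12\beta x\right)U(t,x)
\end{gather}
for some positive function~$V$, and then
\begin{gather}\label{eq:TransC}
(X^1)^2\tilde C=C+\frac{\alpha^2-\alpha_t}4x^2+\frac{\alpha\beta-\beta_t}2x+\frac{V_t}V+\frac\alpha2+\frac{\beta^2}4.
\end{gather}
In particular, the function $J:=C_{xxx}$ is a relative invariant, $(X^1)^5\tilde J=J$.

\begin{lemma}\label{lem:Gauge}
Every drift is equivalent to a drift with $B(t,0)=B_x(t,0)=0$.
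The gauging transformation is unique up to a scaling, and it is analytic if the drift is analytic.
\end{lemma}

\begin{proof}
Write $\tilde x=X^1(x-\zeta)$ with $\zeta(0)=0$. Then $X^1\tilde B=B-\alpha(x-\zeta)+\zeta_t$,
and the gauge is equivalent to the equations $\zeta_t=-B(t,\zeta)$ and $\alpha=B_x(t,\zeta)$.
They determine $\zeta$ and~$\alpha$ and leave only~$c$ free.
\end{proof}

\subsection{Regular and singular germs}

The essential point symmetries of~$\mathcal P_C$ are the transformations that act on solutions by~\eqref{eq:TransU} and preserve~$C$ \cite[Section~3.2]{OP2022}.
We linearize~\eqref{eq:TransC} and pass to the Kolmogorov equation.
Its essential algebra thus consists of the vector fields
\begin{gather}\label{eq:Q}
\tau\p_t+\xi\p_x+\left(\rho-\frac{\tau_{tt}}8x^2-\frac{\chi_t}2x-\frac{\tau U_t+\xi U_x}U\right)u\p_u,\qquad \xi:=\frac{\tau_t}2x+\chi,
\end{gather}
where $\tau$, $\chi$, $\rho$ and $\sigma:=\rho_t+\tau_{tt}/4$ are functions of~$t$ satisfying the classifying condition
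\begin{gather}\label{eq:Classifying}
\tau C_t+\xi C_x+\tau_tC+\tfrac18\tau_{ttt}x^2+\tfrac12\chi_{tt}x=\sigma.
\end{gather}
Let $\mathfrak s$ be the space of the projections $\tau\p_t+\xi\p_x$, which we write as pairs $(\tau,\chi)$.
It is pushed forward by equivalence transformations, and $\dim\mathfrak g^{\rm ess}=\dim\mathfrak s+1$.
Successive differentiations of~\eqref{eq:Classifying} with respect to~$x$ give
\begin{gather}
\tau C_{tx}+\xi C_{xx}+\tfrac32\tau_tC_x+\tfrac14\tau_{ttt}x+\tfrac12\chi_{tt}=0,\label{eq:Cl1}\\
\tau C_{txx}+\xi J+2\tau_tC_{xx}+\tfrac14\tau_{ttt}=0,\label{eq:Cl2}\\
\tau J_t+\xi J_x+\tfrac52\tau_tJ=0.\label{eq:Cl3}
\end{gather}
At $x=0$, the equations~\eqref{eq:Cl1} and~\eqref{eq:Cl2} form a linear system of ordinary differential equations solved for $\chi_{tt}$ and~$\tau_{ttt}$.
Hence an element of~$\mathfrak s$ is determined by the values of $\tau$, $\tau_t$, $\tau_{tt}$, $\chi$ and~$\chi_t$ at one point,
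and it is analytic if $C$ is.
If a nonzero element has $\tau\equiv0$, then the zeros of~$\chi$ are isolated by~\eqref{eq:Cl1}, and \eqref{eq:Cl2} implies $J\equiv0$.

\begin{definition}
A germ with $\mathfrak s\ne\{0\}$ is \emph{regular} if $\tau(0)\ne0$ for some $(\tau,\chi)\in\mathfrak s$, and \emph{singular} otherwise.
A potential is \emph{special} if
\begin{gather}\label{eq:Special}
C=\frac\mu{(x-\zeta)^2}+ax^2+bx+h\quad\mbox{with}\quad \zeta_{tt}+4a\zeta+2b=0,\quad \zeta(0)\ne0,
\end{gather}
for a constant~$\mu$ and functions $\zeta$, $a$, $b$ and~$h$ of~$t$.
\end{definition}

The special potentials with $\mu=0$ are exactly those with $J\equiv0$.
The next lemma is Lie's classification with the marked point taken into account, cf.\ \cite[Theorem~37 and Remark~38]{OP2022}.

\begin{lemma}\label{lem:Regular}
(i) A potential reduces to $\mu(1+x)^{-2}$, $\mu\in\mathbb R$, by a transformation fixing the origin if and only if it is special.
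In particular, germs with special potentials are regular.

(ii) The potential of a regular germ reduces to a function $C(x)$ with $C(0)=0$.
If in addition $\dim\mathfrak s\geqslant2$, then it is special.
\end{lemma}

\begin{proof}
(i) Summands of~$C$ that depend only on~$t$ are removed by choosing~$V$.
By~\eqref{eq:TransC}, the shift $y=x-\zeta$ maps~\eqref{eq:Special} to $\mu y^{-2}+ay^2$.
A dilation $\tilde y=X^1y$ preserves this form and replaces $a$ by $(X^1)^{-4}\big(a+\frac14(\alpha^2-\alpha_t)\big)$.
Any transformation~\eqref{eq:EquivK} is the composition of this shift, a dilation and another shift.
Hence the set of special potentials is invariant.
Taking $\alpha_t=\alpha^2+4a$, $X^1(0)=-1/\zeta(0)$ and $\tilde x=\tilde y-1$, we obtain $\tilde C=\mu(1+\tilde x)^{-2}$.

(ii) Take $(\tau,\chi)\in\mathfrak s$ with $\tau>0$.
The transformation with $X^1=\tau^{-1/2}$ and $X^0_t=-\chi\tau^{-3/2}$ maps it to $(1,0)$.
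We choose $V$ such that the new potential vanishes on the line $x=0$. Then \eqref{eq:Classifying} gives $C_t=0$.

If $\dim\mathfrak s\geqslant2$, there is now an element with $\xi\not\equiv0$, and \eqref{eq:Cl3} implies $(\xi^5J)_x=0$.
Fixing a suitable value of~$t$, we find that either $J$ is constant or $J=-24\mu(x-\zeta)^{-5}$ with nonzero constants $\mu$ and~$\zeta$.
For $J=0$ the potential is special.
A nonzero constant~$J$ is impossible, since \eqref{eq:Cl3} would give $\tau_t=0$ and then \eqref{eq:Cl2} would give $\xi=0$.
In the remaining case, $C=\mu y^{-2}+ay^2+\kappa y+h$ with $y=x-\zeta$ and constant coefficients,
and $\xi=\tau_ty/2$ by~\eqref{eq:Cl3}.
The coefficient of~$y$ in~\eqref{eq:Classifying} is $\frac32\kappa\tau_t$. Thus $\kappa=0$, and $C$ is special.
\end{proof}

\begin{lemma}\label{lem:Singular}
For a singular germ, each nonzero element of~$\mathfrak s$ has a unique constant multiple that satisfies one of the conditions
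\begin{gather}
\tau(0)=0,\quad \chi(0)=1,\label{eq:TypeA}\\
\tau(0)=\tau_t(0)=\tau_{ttt}(0)=\chi(0)=\chi_{tt}(0)=\sigma(0)=0,\quad \chi_t(0)=1.\label{eq:TypeB}
\end{gather}
If the germ is analytic, then $\dim\mathfrak s=1$.
\end{lemma}

\begin{proof}
We have $\tau(0)=0$, and $J\not\equiv0$ by Lemma~\ref{lem:Regular}(i).
If $\chi(0)\ne0$, we get~\eqref{eq:TypeA}.
If $\chi(0)=\tau_t(0)=0$ and $\chi_t(0)\ne0$, then setting $t=0$ in~\eqref{eq:Classifying} leads to~\eqref{eq:TypeB}.
Up to the sign of $(\tau,\chi)$, two possibilities remain.
\begin{itemize}\itemsep=0ex
\item
$\chi(0)=0$ and $\tau_t(0)>0$. The vector field $Z:=\tau\p_t+\xi\p_x$ vanishes at the origin,
and its linear part has the eigenvalues $\tau_t(0)$ and $\tau_t(0)/2$.
\item
$\chi(0)=\chi_t(0)=\tau_t(0)=0$ and $\tau_{tt}(0)>0$. The vector field $Z:=t^{-1}(\tau\p_t+\xi\p_x)$ is smooth and vanishes at the origin,
and its linear part has the double eigenvalue $\tau_{tt}(0)/2$.
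\end{itemize}
In both cases, the backward trajectories of~$Z$ from nearby points tend to the origin,
and \eqref{eq:Cl3} reads $ZJ=-m(t)J$ with $m(0)>0$.
A nonzero value of~$J$ would grow unboundedly along such a trajectory. Hence $J\equiv0$, which is a contradiction.

Suppose that the germ is analytic and $\dim\mathfrak s\geqslant2$. We take $U$ and $C$ analytic.
Since $J\not\equiv0$, a nonzero element of~$\mathfrak s$ has $\tau(t_1)\ne0$ for some small~$t_1$.
By Lemma~\ref{lem:Regular}(ii) applied at $(t_1,0)$, near this point the potential has the form~\eqref{eq:Special} with $\mu\ne0$ and $\zeta(t_1)\ne0$.
For $w:=1/\zeta$ we get
\[
J_x(t,0)=5wJ(t,0),\qquad J(t,0)=24\mu w^5.
\]
The first identity continues $w$ meromorphically to an interval containing $0$ and~$t_1$, and the second shows that $w$ has no poles there.
The function $C-\mu w^2(1-wx)^{-2}$ is therefore analytic near the segment joining $(0,0)$ with $(t_1,0)$, and it is at most quadratic in~$x$.
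Thus $a$, $b$ and~$h$ continue analytically along this segment.
So does~$\zeta$, as a solution of the linear equation in~\eqref{eq:Special}, and $\zeta w=1$ implies $\zeta(0)\ne0$.
Hence $C$ is special at the origin, which contradicts the singularity of the germ.
\end{proof}

\begin{corollary}\label{cor:Dense}
If a smooth equation on a connected domain has a Lie-symmetry extension, then its germs are regular on an open dense subset of the domain.
Every germ with $\dim\mathfrak g^{\rm ess}\geqslant4$ is regular.
\end{corollary}

\begin{proof}
An essential symmetry outside $\langle u\p_u\rangle$ has a nonzero germ $(\tau,\chi)$ at every point,
since this pair is determined by its five initial values.
The points with $\tau\ne0$ are regular. So are the interior points of the set $\{\tau=0\}$, because $J$ vanishes near them.
For a singular germ, the map $(\tau,\chi)\mapsto(\chi(0),\chi_t(0))$ is injective on~$\mathfrak s$ by Lemma~\ref{lem:Singular},
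and hence $\dim\mathfrak g^{\rm ess}\leqslant3$.
\end{proof}

\section{Group classifications with respect to equivalence groups}\label{sec:List}

\subsection{Solutions of heat equations with potentials}

Denote by~$\mathrm G^2$ the space of germs $f(t)$ of Gevrey order two.
This means that, for some constants $M$ and~$R$, the inequalities $|f^{(k)}|\leqslant MR^k(k!)^2$, $k\geqslant0$, hold on a common neighborhood of zero.
Given a smooth potential $C(x)$, let $\varphi_0$ and~$\psi_0$ be the solutions of $W_{xx}+CW=0$
with the values $(1,0)$ and $(0,1)$ of $(W,W_x)$ at $x=0$, respectively. Put
\[
(\mathrm Iw)(x):=\int_0^x\big(\varphi_0(y)\psi_0(x)-\psi_0(y)\varphi_0(x)\big)w(y)\,\dd y,\qquad
\varphi_k:=\mathrm I^k\varphi_0,\quad \psi_k:=\mathrm I^k\psi_0.
\]
For $C=0$ we have $\varphi_k=x^{2k}/(2k)!$ and $\psi_k=x^{2k+1}/(2k+1)!$.
For $C=\mu z^{-2}$ with $z=1+x$, all these functions are elementary as well, starting from
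\[
\psi_0=\nu^{-1}\sqrt z\,\sinh(\nu\ln z),\qquad \varphi_0=\sqrt z\,\cosh(\nu\ln z)-\tfrac12\psi_0,\qquad \nu^2=\tfrac14-\mu,
\]
where the limit is taken if $\nu=0$.

The following lemma is classical in substance.
It goes back to Holmgren~\cite{Holmgren1908} and Gevrey~\cite{Gevrey1918},
and its series is used for variable coefficients in control theory, see~\cite{MRR2016} and references therein.
We give a proof because we need the exact range of the Cauchy data.

\begin{lemma}\label{lem:Series}
Let $C=C(x)$. The map $U\mapsto(f,g):=(U,U_x)|_{x=0}$ is a bijection from the germs of smooth solutions of~$\mathcal P_C$ onto $\mathrm G^2\times\mathrm G^2$.
Its inverse is
\begin{gather}\label{eq:Series}
U=\sum_{k=0}^\infty\big(f^{(k)}(t)\varphi_k(x)+g^{(k)}(t)\psi_k(x)\big).
\end{gather}
If $C$, $f$ and $g$ are analytic, then so is~$U$.
\end{lemma}

\begin{proof}
Let $U$ be a solution on the square $|t|,|x|\leqslant2r$, $r\leqslant1$.
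The interior Schauder estimate \cite[Chapter~3]{Friedman1964} and the parabolic scaling give a constant $\Lambda\geqslant1$ with the following property.
For any solution~$w$ on a subsquare with half-side $\ell\leqslant1$, we have $\ell|w_x|+\ell^2|w_t|\leqslant\Lambda\sup|w|$ at the center of the subsquare.
We apply this with $\ell=r/(k+1)$ successively to $U$, $U_t$, \dots, $\p_t^kU$ and obtain
\begin{gather}\label{eq:Gevrey}
|\p_t^kU|,\ |\p_t^kU_x|\leqslant\big(\Lambda(k+1)^2r^{-2}\big)^{k+1}\sup|U|\leqslant MR^k(k!)^2\quad\mbox{for}\quad |t|,|x|\leqslant r.
\end{gather}
Hence $f,g\in\mathrm G^2$.
By variation of constants, the equation~$\mathcal P_C$ together with the data $(f,g)$ is equivalent to
\begin{gather}\label{eq:Volterra}
U=f\varphi_0+g\psi_0+\mathrm IU_t.
\end{gather}
The kernel of~$\mathrm I$ is bounded by $\Lambda_1|x-y|$ for some constant~$\Lambda_1$, and therefore
$|\mathrm I^kw|\leqslant\Lambda_1^kx^{2k}\sup|w|/(2k)!$.
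Iterating~\eqref{eq:Volterra}, we represent~$U$ as a partial sum of~\eqref{eq:Series} plus $\mathrm I^k\p_t^kU$.
By~\eqref{eq:Gevrey}, this remainder tends to zero for $R\Lambda_1x^2\leqslant1$.

Conversely, let $f,g\in\mathrm G^2$ with a common constant~$R$.
After $m$ differentiations with respect to~$t$, the $k$th term of~\eqref{eq:Series} is $O\big((R\Lambda_1x^2)^k((k+m)!)^2/(2k)!\big)$.
All these series thus converge uniformly for small~$t$ and small $x$ with $R\Lambda_1x^2\leqslant1$.
The sum satisfies~\eqref{eq:Volterra} and all its $t$-derivatives, so each $\p_t^mU$ has two continuous $x$-derivatives.
The identity $U_{xx}=U_t-CU$ then gives smoothness by induction.
The last claim follows from the Cauchy--Kovalevskaya theorem and the uniqueness just proved.
\end{proof}

For singular germs we need a different construction.
Let $\tau$, $\chi$ and $\sigma$ be analytic functions of~$t$ satisfying \eqref{eq:TypeA} or~\eqref{eq:TypeB}.
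Regard~\eqref{eq:Classifying} as an equation for~$C$, and divide it by~$t$ in the case~\eqref{eq:TypeB}.
Its coefficients are then analytic, and the coefficient of~$C_x$ equals~$1$ at the origin.
By the Cauchy--Kovalevskaya theorem, it has a unique analytic solution with $C(t,0)=0$.
By the same theorem, $\mathcal P_C$ has a unique analytic solution with $U(t,0)=1$ and $U_x(t,0)=0$.
Explicitly,
\begin{gather}
C=\sum_{k=0}^\infty p_k(t)x^k,\quad p_0=0,\quad p_{k+1}=\frac{r_k-\tau p_k'-(1+k/2)\tau_tp_k}{(k+1)\chi},\label{eq:SingC}\\
U=\sum_{k=0}^\infty q_k(t)x^k,\quad q_0=1,\quad q_1=0,\quad q_{k+2}=\frac{q_k'-\sum_{j=0}^kp_jq_{k-j}}{(k+1)(k+2)},\label{eq:SingU}
\end{gather}
where $r_0=\sigma$, $r_1=-\chi_{tt}/2$, $r_2=-\tau_{ttt}/8$ and $r_k=0$ for $k>2$.

\subsection{Classification list}

\begin{theorem}\label{thm:List}
Let $\mathcal L$ be any of the classes $\bar{\mathcal K}$, $\mathcal K^\epsilon$, $\bar{\mathcal F}$ and~$\mathcal F^\epsilon$.

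(i) Every regular smooth germ from~$\mathcal L$ is $G^\sim_{\mathcal L}$-equivalent to an entry of Case~1, 2 or~3 of Table~\ref{tab:List}.
Every analytic germ from~$\mathcal L$ with a Lie-symmetry extension is $G^\sim_{\mathcal L}$-equivalent to an entry of the table with analytic parameters.

(ii) Every value of the parameters allowed by the table defines a germ, and the space~$\mathfrak s$ of this germ is exactly as indicated.

(iii) Two entries are $G^\sim_{\mathcal L}$-equivalent if and only if they belong to the same case and, for some constant $c\ne0$,
\begin{gather*}
\tilde C(cx)=c^{-2}C(x),\quad \tilde f(c^2t)=f(t),\quad \tilde g(c^2t)=c^{-1}g(t)\quad\mbox{in Cases 1, 2 and 3},\\
(\tilde\tau,\tilde\chi,\tilde\sigma)(c^2t)=(c\tau,\chi,c^{-3}\sigma)(t)\quad\mbox{in Case 1a},\\
(\tilde\tau,\tilde\chi,\tilde\sigma)(c^2t)=(c^3\tau,c^2\chi,c^{-1}\sigma)(t)\quad\mbox{in Case 1b}.
\end{gather*}
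In Case~2 necessarily $c=1$, so that distinct entries are inequivalent.
\end{theorem}

\begin{table}[!ht]
\footnotesize
\def\arraystretch{1.5}
\begin{center}
\caption{Group classification of germs from $\bar{\mathcal K}$, $\mathcal K^\epsilon$, $\bar{\mathcal F}$ and~$\mathcal F^\epsilon$
up to the equivalence groups.\label{tab:List}}
\smallskip
\begin{tabular}{|c|l|c|l|l|}
\hline
no. & \hfil $C$ & $U$ & \hfil Normalization & \hfil Basis of $\mathfrak s$\\
\hline
1  & $C(x)$, not special           & \eqref{eq:Series} & $C(0)=0$, $f(0)=1$        & $(1,0)$\\
1a & \eqref{eq:SingC}, not special & \eqref{eq:SingU}  & \eqref{eq:TypeA}          & $(\tau,\chi)$\\
1b & \eqref{eq:SingC}, not special & \eqref{eq:SingU}  & \eqref{eq:TypeB}          & $(\tau,\chi)$\\
2  & $\mu(1+x)^{-2}$, $\mu\ne0$    & \eqref{eq:Series} & $f(0)=1$, $g(0)=0$        & $(1,0)$, $(2t,1)$, $(t^2,t)$\\
3  & $0$                           & \eqref{eq:Series} & $f(0)=1$, $f'(0)=g(0)=0$  & $(1,0)$, $(t,0)$, $(t^2,0)$, $(0,1)$, $(0,t)$\\
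\hline
\end{tabular}
\end{center}
The table is written for~$\mathcal K^{+1}$, with $B=2U_x/U$; the other classes are reached via~\eqref{eq:OtherClasses}.
Apart from the conditions shown, $f$ and $g$ are arbitrary elements of~$\mathrm G^2$, $C(x)$ is an arbitrary smooth function,
and $\tau$, $\chi$ and~$\sigma$ are arbitrary analytic functions of~$t$.
The essential algebra is recovered from~$\mathfrak s$ by~\eqref{eq:Q}, where $\sigma=0$ in Cases~1, 2 and~3.
\end{table}

\begin{proof}
It suffices to treat $\mathcal L=\mathcal K^{+1}$.
We have seen that all the series converge, and $U(0,0)=1$. Thus each entry defines a germ.
The spaces~$\mathfrak s$ in Cases~2 and~3 are read off from~\eqref{eq:Classifying},
and $\dim\mathfrak s=1$ in Case~1 by Lemma~\ref{lem:Regular}(ii).
In Cases~1a and~1b, the space~$\mathfrak s$ contains a nonzero element with $\tau(0)=0$.
If the germ were regular, we would have $\dim\mathfrak s\geqslant2$, and $C$ would be special.
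Hence the germ is singular, and $\dim\mathfrak s=1$ by Lemma~\ref{lem:Singular}. This proves~(ii).

Different cases are distinguished by $\dim\mathfrak s$, by regularity,
and by the fact that the generator of~$\mathfrak s$ vanishes at the origin in Case~1b but not in Case~1a.

By Lemma~\ref{lem:Regular}, the potential of a regular germ reduces to that of Case~1, 2 or~3.
By Lemma~\ref{lem:Series}, the function~$U$ then has the form~\eqref{eq:Series} with unique $f,g\in\mathrm G^2$.
A constant factor~$V$ gives $f(0)=1$.
It remains to find and use the transformations between the listed potentials, and to treat singular germs.
For an analytic germ, all the normalizing transformations are analytic, and so are the resulting parameters.

\medskip\par\noindent{\bf1.}
A transformation between two entries maps $\langle\p_t\rangle$ to $\langle\p_{\tilde t}\rangle$.
Hence $X^1_t=X^0_t=0$, and it is a scaling.
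Setting $x=0$ in~\eqref{eq:TransC} gives $V_t=0$, and $f(0)=\tilde f(0)=1$ gives $V=1$.
Now \eqref{eq:TransU} and~\eqref{eq:TransC} become the relations in~(iii).
Conversely, these relations imply $\tilde U(c^2t,cx)=U(t,x)$ by the uniqueness in Lemma~\ref{lem:Series}.
The same converse applies in the next two cases.

\medskip\par\noindent{\bf3.}
By~\eqref{eq:TransC}, the potential $C=0$ is preserved if and only if
\begin{gather}\label{eq:Isotropy}
\alpha_t=\alpha^2,\quad \beta_t=\alpha\beta,\quad V_t/V=-\tfrac12\alpha-\tfrac14\beta^2.
\end{gather}
Such transformations are parameterized by the free constants $c$, $\alpha(0)$, $\beta(0)$ and $V(0)$, and $f(0)=\tilde f(0)=1$ fixes $V(0)=1$.
At the origin,
\[
c\tilde B=B-\beta(0),\quad c^2\tilde B_{\tilde x}=B_x-\alpha(0),\qquad\mbox{where}\quad B=2g(0),\quad B_x=2f'(0)-2g(0)^2.
\]
Hence the normalization $g(0)=f'(0)=0$ can be achieved, and it is preserved exactly when $\alpha(0)=\beta(0)=0$.
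Then \eqref{eq:Isotropy} gives $\alpha=\beta=0$ and $V=1$, and only scalings remain.

\medskip\par\noindent{\bf2.}
The relation $(X^1)^5\tilde J=J$ reads $\tilde\mu\big(x+(1+X^0)/X^1\big)^{-5}=\mu(x+1)^{-5}$.
Thus $\tilde\mu=\mu$ and $X^0=X^1-1$, that is, $c=1$ and $\beta=\alpha$.
The rest of~\eqref{eq:TransC} is again~\eqref{eq:Isotropy}, and the only free constant is $\beta(0)$.
Since $\tilde g(0)=g(0)-\beta(0)/2$, we can achieve $g(0)=0$, and only the identity transformation preserves this normalization.

\medskip\par\noindent{\bf1a, 1b.}
We gauge a singular analytic drift by Lemma~\ref{lem:Gauge} and choose $U$ with $U(t,0)=1$.
Then $U_x$, $U_{xx}$ and~$C$ vanish on the line $x=0$.
By Lemma~\ref{lem:Singular}, there is a unique triple $(\tau,\chi,\sigma)$
that satisfies~\eqref{eq:Classifying} and one of the conditions \eqref{eq:TypeA} and~\eqref{eq:TypeB}.
This triple is analytic, and $C$ is not special.
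Hence $C$ and~$U$ are given by \eqref{eq:SingC} and~\eqref{eq:SingU}.

Conversely, $q_1=q_2=0$ in~\eqref{eq:SingU}, so every entry satisfies the gauge of Lemma~\ref{lem:Gauge}.
Two entries are therefore equivalent if and only if their drifts are related by a scaling.
The drift successively determines $U$, $C$ and the normalized triple.
A scaling maps this triple to $(c^2\tau,c\chi,c^{-2}\sigma)$,
and the normalization is restored by the factor $c^{-1}$ in Case~1a and by the factor $c$ in Case~1b.
\end{proof}

\begin{remark}
Cases~1a and~1b are not empty.
The triples $(t,1,-t/8)$ and $(t^2,t,-3t^2)$ give
\[
C=\frac t{(2+x)^4}-\frac t{16}\qquad\mbox{and}\qquad C=\frac t{(1+x)^3}-t,
\]
respectively.
These potentials are not special, since $J$ vanishes for $t=0$ but not identically.
Their germs at points with $t\ne0$ fall into Case~1, in agreement with Lie's theorem.
\end{remark}

\begin{remark}
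For polynomial $f$ and~$g$, the series~\eqref{eq:Series} terminates.
This yields elementary drifts with arbitrarily many essential constants in Cases~2 and~3.
For instance, $f=1$ and $g=6t$ in Case~3 give $B=6(x^2+2t)/(1+x^3+6tx)$.
\end{remark}

\section{No-go theorems}\label{sec:NoGo}

We state the results for Kolmogorov equations. They carry over to Fokker--Planck equations by changing the sign of~$A$.

\subsection{There is no classification list in closed form}

Let $\Omega$ be a connected open subset of the plane with analytic coordinates $(s_1,s_2)$, and let $\p_j:=\p/\p s_j$.
All fields below consist of quotients of complex-valued analytic functions on~$\Omega$.
By $K\langle y\rangle$ we denote the field generated by~$K$, $y$ and all partial derivatives of~$y$.

\begin{definition}\label{def:ClosedForm}
A \emph{tower} is a finite chain of fields $K_0=\mathbb C(s_1,s_2)$, $K_i=K_{i-1}\langle y_i\rangle$,
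in which each $y=y_i$ satisfies at least one of the following conditions.
\begin{itemize}\itemsep=0ex
\item[(a)] The functions $y$, $\p_1y$, $\p_2y$ are algebraically dependent over~$K_{i-1}$.
\item[(b)] The functions $y$, $Yy$, $Y^2y$, \dots\ are algebraically dependent over~$K_{i-1}$
for some nonzero vector field~$Y$ with components in~$K_{i-1}$.
\end{itemize}
An analytic equation is \emph{of closed form} if, for some~$\Omega$ in its domain and some coordinates on~$\Omega$,
the functions $t$, $x$, $A$ and~$B$ lie in one tower.
\end{definition}

Condition~(a) allows algebraic functions and quadratures with respect to either variable, with arbitrary ``constants'' of integration.
It also allows $y=F(\omega)$ for any analytic function~$F$ of one variable and any previously constructed nonconstant~$\omega$,
since $\p_2\omega\,\p_1y=\p_1\omega\,\p_2y$.
Condition~(b) allows solutions of linear and nonlinear ordinary differential equations of any order with parameters.
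The freedom in the coordinates allows parametric representations.
In particular, all the drifts in \cite[Table~2]{OP2022} are of closed form (for analytic~$W$ in Case~0 there).
As in~\cite{OP2022}, integral representations involving an additional independent variable are not admitted.

Recall that a function of one variable is \emph{differentially algebraic}
if it satisfies a nontrivial polynomial ordinary differential equation with constant coefficients.

\begin{theorem}\label{thm:ClosedForm}
Consider an entry of Table~\ref{tab:List} with analytic parameters on a rectangle~$\Sigma$ around the origin where $U$ is positive and analytic.
Let $\Bbbk$ be the field generated over~$\mathbb C$ by $t$, $x$, $C$ and the derivatives of~$C$.
The restriction of the entry to some open subset of~$\Sigma$ is $G^\sim_{\bar{\mathcal K}}$-equivalent to an equation of closed form
if and only if the functions $U$, $U_x$, $U_{xx}$, \dots\ are algebraically dependent over~$\Bbbk$.
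In Cases~1, 2 and~3, this forces $f$ and~$g$ to be differentially algebraic.
\end{theorem}

The proof linearizes a tower by means of K\"ahler differentials, in the manner of Rosenlicht~\cite{Rosenlicht1976}.
The underlying fact, that the heat equation cannot be split into ordinary differential equations,
is akin to results on the heat variety in~\cite{CassidySinger2011,Suer2012}.
The use of differential transcendence to exclude representations by functions of one variable goes back to Ostrowski~\cite{Ostrowski1920}.

\begin{proof}
The potential lies in a tower over $\mathbb C(t,x)$.
Indeed, either $C_t=0$, or $C$ solves the first-order equation~\eqref{eq:Classifying} after $\tau$, $\chi$ and~$\sigma$ have been adjoined.
If the $x$-derivatives of~$U$ are algebraically dependent over~$\Bbbk$, then $U$ can be adjoined by~(b), and the entry itself is of closed form.

Conversely, suppose that a transformation $\tilde t=T$, $\tilde x=X$ maps a restriction of the entry to an equation of closed form
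with coefficients $\tilde A$ and~$\tilde B$.
By the uniqueness in Lemma~\ref{lem:Gauge}, any equivalence between analytic equations is analytic.
We regard all functions as functions on~$\Omega$.

\medskip\par\noindent{\bf1.} \emph{Extension of the tower.}
The tower contains $\tilde t$, $\tilde x$, $\tilde A$, $\tilde B$ and thus the components of $\p_{\tilde t}$ and~$\p_{\tilde x}$.
By~\eqref{eq:EquivBarK}, we have $\p_{\tilde x}t=0$ and $\tilde A(\p_{\tilde x}x)^2=\p_{\tilde t}t$.
Hence $t$ and then~$x$ can be adjoined by~(a).
The new field contains $B=(T_t\tilde B+X_t-X_{xx})/X_x$, and we adjoin~$U$ using $2U_x=BU$.
The top field~$K$ of the resulting tower contains $U$ and~$\Bbbk$, and
\[
\mathfrak d:=K\p_1+K\p_2=K\p_t+K\p_x.
\]

\par\noindent{\bf2.} \emph{Contact forms.}
Let $M$ be the $K$-space of those K\"ahler differentials of~$K$ over~$\mathbb C$ that vanish on~$\mathfrak d$.
For $Y\in\mathfrak d$, the Lie derivative $L_Y(z\,\dd w)=(Yz)\,\dd w+z\,\dd(Yw)$ preserves~$M$.
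On~$M$ we have $L_{zY}=zL_Y$ for $z\in K$, and $[L_Y,L_Z]=L_{[Y,Z]}$.
By a submodule we mean a $K$-subspace that is invariant under all~$L_Y$. The maps
\[
\vartheta w:=\dd w-\p_1w\,\dd s_1-\p_2w\,\dd s_2,\qquad \delta w:=\dd w-w_t\,\dd t-w_x\,\dd x
\]
are derivations from~$K$ to~$M$, and
$L_{\p_j}\vartheta w=\vartheta\p_jw$, $L_{\p_t}\delta w=\delta w_t$, $L_{\p_x}\delta w=\delta w_x$.
Hence the $K$-spans~$M_i$ of~$\vartheta K_i$ form a chain of submodules from $M_0=\{0\}$ to~$M$,
and the module $M_i/M_{i-1}$ is generated by the class of~$\vartheta y_i$.

\medskip\par\noindent{\bf3.} \emph{Finiteness of each step.}
Call an element of a module \emph{$Y$-finite} if it lies in a finite-dimensional $L_Y$-invariant $K$-subspace~$S$.
For $Y\ne0$, such elements form a submodule.
Indeed, if $(Y,Z)$ is a basis of~$\mathfrak d$, then $S+L_ZS$ is a finite-dimensional $K$-subspace,
and it is $L_Y$-invariant because $[Y,Z]\in KY+KZ$.

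We claim that for each~$i$ there is a nonzero $Y\in\mathfrak d$ such that all elements of $M_i/M_{i-1}$ are $Y$-finite.
It suffices to check this for the class of~$\vartheta y$, $y=y_i$.
Take a polynomial relation $P=0$ of the least degree in~(a) or~(b).
The values~$P_j$ of the partial derivatives of~$P$ at the functions involved are then not all zero.

In the case~(a), applying $\vartheta$ to the relation gives $P_0\vartheta y+L_Y\vartheta y\in M_{i-1}$ with $Y=P_1\p_1+P_2\p_2$.
This proves the claim if $Y\ne0$, and otherwise $M_i=M_{i-1}$.
In the case~(b), the components of~$Y$ lie in~$K_{i-1}$, and therefore $\vartheta(Yw)-L_Y\vartheta w\in M_{i-1}$ for all $w\in K$.
Applying $\vartheta$ now gives $\sum_jP_jL_Y^j\vartheta y\in M_{i-1}$, which again proves the claim.

\medskip\par\noindent{\bf4.} \emph{The module of the heat equation.}
The $K$-span~$N$ of~$\delta\Bbbk$ is a submodule.
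Let $e_j$ be the class of $\delta\p_x^jU$ in $M/N$, and suppose that the functions $\p_x^jU$ are algebraically independent over~$\Bbbk$.
Then their K\"ahler differentials over~$\Bbbk$ are linearly independent.
The natural map to these differentials annihilates~$N$ and sends $\delta w$ to~$\dd w$.
Hence the~$e_j$ are linearly independent over~$K$.
Their span~$E$ is a submodule, since the equation $U_t=U_{xx}+CU$ implies
\[
L_{\p_x}e_j=e_{j+1},\qquad L_{\p_t}e_j\in e_{j+2}+Ke_0+\dots+Ke_j.
\]
For a nonzero $Y=a\p_t+b\p_x$, the operator~$L_Y$ raises the highest index in any nonzero element of~$E$,
by two if $a\ne0$ and by one otherwise.
Thus no nonzero element of~$E$ is $Y$-finite.

Let $\bar M_i$ be the image of~$M_i$ in $M/N$, and take the least~$i$ with $E\cap\bar M_i\ne\{0\}$.
The submodule $E\cap\bar M_i$ embeds in $\bar M_i/\bar M_{i-1}$, which is a quotient of $M_i/M_{i-1}$.
This contradicts Step~3 and proves the algebraic dependence.

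\medskip\par\noindent{\bf5.} \emph{The Cauchy data.}
Let $C=C(x)$.
Differentiating with respect to~$x$ a relation of the least order and degree,
we see that the field $\Bbbk(U,U_x,U_{xx},\dots)$ has finite transcendence degree over~$\Bbbk$,
and hence over $\mathbb C(x,C,C_x,\dots)$.
This field contains all derivatives of~$U$.
Therefore $U$, $U_t$, $U_{tt}$, \dots\ satisfy a nontrivial polynomial relation whose coefficients are polynomials in $x$, $C$, $C_x$,~\dots.
By analyticity, the relation holds on all of~$\Sigma$.
We divide it by the highest power of~$x$ that divides all its coefficients as analytic functions, and set $x=0$.
The result is a nontrivial polynomial differential equation for~$f$.
The same argument for~$U_x$ gives such an equation for~$g$.
\end{proof}

\begin{corollary}\label{cor:NoClosedForm}
In each of Cases~1, 2 and~3 with analytic~$C$, the entry with $f=1$ and $g=\Gamma(1+t)-1$
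is not $G^\sim_{\bar{\mathcal K}}$-equivalent, on any open subset of~$\Sigma$, to an equation of closed form.
Thus no complete classification list, even with repetitions, consists of such equations.
\end{corollary}

\begin{proof}
These data satisfy all the normalizations, and the gamma function is not differentially algebraic by H\"older's theorem~\cite{Holder1887}.
\end{proof}

\begin{remark}
The exclusion of integral representations from Definition~\ref{def:ClosedForm} is essential.
For analytic $f$ and~$g$ in Case~3, Cauchy's formula sums the series~\eqref{eq:Series} to the classical integral
\[
U=\frac1{2\pi{\rm i}}\oint\big(f(s)H_x(s-t,x)+g(s)H(s-t,x)\big)\,\dd s,\quad
H(z,x):=\frac1z\int_0^x\exp\frac{x^2-y^2}{4z}\,\dd y.
\]
\end{remark}

\subsection{There is no measurable list without marked points}

An equation has a two-parameter family of germs, and so it may be represented by many entries of Table~\ref{tab:List}.
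We show that this redundancy cannot be removed in a measurable way, even for bounded elementary drifts with six-dimensional essential algebras.
For $\theta\in\mathbb R$, consider on the half-plane $t>0$ the solution
\[
U^\theta=3+{\rm e}^{-t}\cos x+{\rm e}^{-2t}\cos(\sqrt2\,x+\theta)
\]
of the heat equation and the reduced Kolmogorov equation~$\mathcal E_\theta$ with the drift $2U^\theta_x/U^\theta$.

\begin{theorem}\label{thm:Vitali}
The equations $\mathcal E_\theta$ and~$\mathcal E_{\tilde\theta}$ have $G^\sim_{\bar{\mathcal K}}$-equivalent restrictions to some open sets if and only if
\begin{gather}\label{eq:Vitali}
\tilde\theta\in\pm\theta+2\pi(\mathbb Z+\sqrt2\,\mathbb Z),
\end{gather}
and then they are equivalent on the whole half-plane.
Consequently, no map from~$\mathbb R$ to a separable metric space whose fibers are these equivalence classes is Lebesgue measurable.
\end{theorem}

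\begin{proof}
A local equivalence gives the identity~\eqref{eq:TransU} for $U^\theta$ and~$U^{\tilde\theta}$ on an open set.
For fixed~$t$, both sides are analytic in~$x$ on~$\mathbb R$, so the identity holds for all~$x$.
Both solutions take values in $[1,5]$. Hence $\alpha=\beta=0$, and \eqref{eq:TransC} gives $V_t=0$.
Thus
\[
U^{\tilde\theta}(c^2t+t_0,cx+x_0)=VU^\theta(t,x)
\]
with constants $c$, $t_0$, $x_0$ and~$V$.
Comparing the constant terms, the frequencies and the amplitudes, we get $V=1$, $c=\pm1$ and $t_0=0$.
The phases then give $x_0\in2\pi\mathbb Z$ and $\tilde\theta+\sqrt2\,x_0\in c\theta+2\pi\mathbb Z$, which is~\eqref{eq:Vitali}.
Conversely, under~\eqref{eq:Vitali} a transformation $\tilde t=t$, $\tilde x=\pm x+x_0$ relates the two equations.

A measurable subset of~$\mathbb R$ that is invariant under a dense group of translations is null or has a null complement.
Applying this to the preimages of a countable base of open sets, we see that a measurable map that is constant on the classes is constant almost everywhere.
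Since the classes are countable, they cannot be its fibers.
\end{proof}

Thus, if a list contains exactly one representative of each class and its members are labeled by real constants or by elements of separable function spaces,
then the label of~$\mathcal E_\theta$ is a nonmeasurable function of~$\theta$.
This applies in particular to the complete sets of inequivalent solutions in \cite[Theorem~46]{OP2022}, when they are understood without marked points.

\section{Conclusion}\label{sec:Conclusion}

The mapping method reduces the group classification of Kolmogorov and Fokker--Planck equations up to their equivalence groups
to describing orbits in solution spaces of heat equations with potentials.
Theorem~\ref{thm:List} describes these orbits for germs.
Up to scalings, the germs with six-dimensional essential algebra are parameterized by two functions of Gevrey order two.
Those with four-dimensional essential algebra are parameterized by two such functions and a constant,
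and the regular germs with two-dimensional essential algebra by two such functions and a smooth potential.
By Corollary~\ref{cor:NoClosedForm} and Theorem~\ref{thm:Vitali},
the problem becomes unsolvable if one insists on closed forms or on a measurable choice of one representative per equation.

Two questions are not answered here.
The first concerns singular germs that are smooth but not analytic.
By Corollary~\ref{cor:Dense}, they occur only on a nowhere dense set, which lies outside the scope of Lie's list as well.
Lemmas~\ref{lem:Gauge} and~\ref{lem:Singular} still associate with such a germ a smooth triple $(\tau,\chi,\sigma)$
satisfying \eqref{eq:TypeA} or~\eqref{eq:TypeB}, but we have not determined which nonanalytic triples arise.
Secondly, Theorem~\ref{thm:ClosedForm} characterizes the entries of closed form but does not enumerate them.
In Case~3 this would require finding all solutions of the heat equation that satisfy an algebraic ordinary differential equation in~$x$.
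These include theta functions; see~\cite{BuchstaberNetay2014} for related families of solutions.

\footnotesize
\begin{thebibliography}{99}\itemsep=0ex

\bibitem{Bluman1980}
Bluman G.W., On the transformation of diffusion processes into the Wiener process,
{\it SIAM J. Appl. Math.} {\bf 39} (1980), 238--247.

\bibitem{BuchstaberNetay2014}
Buchstaber V.M. and Netay E.Yu., Differential-algebraic solutions of the heat equation, arXiv:1405.0926.

\bibitem{CassidySinger2011}
Cassidy P.J. and Singer M.F., A Jordan--H\"older theorem for differential algebraic groups,
{\it J. Algebra} {\bf 328} (2011), 190--217, arXiv:1003.3274.

\bibitem{Deho2026}
Deh\`o S., De Vecchi F.C., Morando P. and Ugolini S.,
On the relation between transformations of SDEs and of associated Kolmogorov equations, arXiv:2610.23482.

\bibitem{FelsOlver1999}
Fels M. and Olver P.J., Moving coframes. II. Regularization and theoretical foundations,
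{\it Acta Appl. Math.} {\bf 55} (1999), 127--208.

\bibitem{Friedman1964}
Friedman A., {\it Partial differential equations of parabolic type}, Prentice-Hall, Englewood Cliffs, 1964.

\bibitem{Gevrey1918}
Gevrey M., Sur la nature analytique des solutions des \'equations aux d\'eriv\'ees partielles,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 35} (1918), 129--190.

\bibitem{Holder1887}
H\"older O., Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen,
{\it Math. Ann.} {\bf 28} (1887), 1--13.

\bibitem{Holmgren1908}
Holmgren E., Sur l'\'equation de la propagation de la chaleur, {\it Ark. Mat. Astr. Fys.} {\bf 4} (1908).

\bibitem{KovalPopovych2023}
Koval S.D. and Popovych R.O., Point and generalized symmetries of the heat equation revisited,
{\it J. Math. Anal. Appl.} {\bf 527} (2023), 127430, arXiv:2208.11073.

\bibitem{Lie1881}
Lie S., \"Uber die Integration durch bestimmte Integrale von einer Klasse linearer partieller Differentialgleichungen,
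{\it Arch. for Math.} {\bf 6} (1881), 328--368.

\bibitem{MRR2016}
Martin P., Rosier L. and Rouchon P., Null controllability of one-dimensional parabolic equations by the flatness approach,
{\it SIAM J. Control Optim.} {\bf 54} (2016), 198--220, arXiv:1410.2588.

\bibitem{OP2022}
Opanasenko S. and Popovych R.O., Mapping method of group classification,
{\it J. Math. Anal. Appl.} {\bf 513} (2022), 126209, arXiv:2109.11490.
Statements are numbered as in the arXiv version.

\bibitem{Ostrowski1920}
Ostrowski A., \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen,
{\it Math. Z.} {\bf 8} (1920), 241--298.

\bibitem{Ovsiannikov1982}
Ovsiannikov L.V., {\it Group analysis of differential equations}, Academic Press, New York, 1982.

\bibitem{PKI2008}
Popovych R.O., Kunzinger M. and Ivanova N.M., Conservation laws and potential symmetries of linear parabolic equations,
{\it Acta Appl. Math.} {\bf 100} (2008), 113--185, arXiv:0706.0443.

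\bibitem{Rosenlicht1976}
Rosenlicht M., On Liouville's theory of elementary functions, {\it Pacific J. Math.} {\bf 65} (1976), 485--492.

\bibitem{SpichakStognii1999}
Spichak S. and Stognii V., Symmetry classification and exact solutions of the one-dimensional Fokker--Planck equation
with arbitrary coefficients of drift and diffusion, {\it J. Phys. A} {\bf 32} (1999), 8341--8353.

\bibitem{Suer2012}
S\"uer S., On subgroups of the additive group in differentially closed fields,
{\it J. Symbolic Logic} {\bf 77} (2012), 369--391.

\end{thebibliography}

\end{document}
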